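\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\ri}{{\rm ri\,}}
\newcommand{\cl}{{\rm cl\,}}
\newcommand{\intern}{{\rm int\,}}
\newcommand{\conv}{{\rm conv\,}}
\newcommand{\R}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\NA}{\mathsf{NA}}

\begin{document}
\title{No-arbitrage under transaction costs is decidable for three assets and undecidable for four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the absence of arbitrage under proportional transaction costs can be verified by an algorithm. For a market driven by a finite Markov chain, robust no-arbitrage on all finite horizons is decidable if there are at most three assets. It is undecidable if there are four, even for a bank account and three stocks with a constant cost rate. On a given horizon the problem needs polynomially many arithmetic operations for three assets, is PSPACE-complete for four, and is EXPTIME-complete for eleven or more. Superhedging a European claim in a market with two stocks is PSPACE-hard.
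\end{abstract}

{\bf Introduction.} In a frictionless market the absence of arbitrage is a local property. By the Dalang--Morton--Willinger theorem \cite{DMW}, in the form given in \cite{JS}, it holds iff the current price always lies in the relative interior of the convex hull of the conditional support of the next price. If prices are functions of a finite Markov chain, this amounts to one linear program for each state, and it settles the question for all horizons at once.

For models with proportional transaction costs \cite{K,KS,S}, the counterpart of the support condition was found by Rokhlin \cite{R}. It is a backward recursion for convex sets. He called it constructive because it is meant for actual verification. He also showed that arbitrage is no longer local, by an example in which three trading dates are needed. The superhedging algorithms of \cite{LR,RZ} rest on recursions of the same type. On a recombining tree these recursions use polynomially many operations on sets, but this count ignores how complicated the sets become. Linear programming on the full event tree is always available, but that tree is exponentially large.

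The present paper asks whether a feasible criterion exists at all, in any form. The answer depends on the number $d$ of assets, and it changes between $d=3$ and $d=4$. For $d\le3$ the recursion of \cite{R} takes polynomially many arithmetic operations, and the absence of arbitrage on all horizons is decidable. For $d=4$ the problem with a given horizon is PSPACE-complete, and the problem for all horizons is undecidable. For $d\ge11$ there is no polynomial-time algorithm even for a given horizon, and this conclusion uses no unproved complexity hypothesis. The negative results hold in the model with a bank account and any fixed rational cost rate, and they apply equally to ordinary and to robust no-arbitrage.

The earlier hardness results known to us involve additional features of the market: integer and bounded trades in \cite{DLW}, and options compounded without bound in \cite{BP}. Our model is linear and its dimension is fixed. The closest mathematical work concerns stochastic games with several objectives, whose Pareto sets also satisfy equations in convex hulls and intersections. These games are undecidable if strategies must be deterministic \cite{CFKSW}, a restriction that removes convexity. Stopping games with two objectives are decidable because the limiting sets are polygons \cite{BF}. Our proof for $d=3$ also goes through such a statement.

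We use several classical devices: von Staudt's arithmetic by intersections of lines, Minsky's coding of counters by prime powers \cite{M}, the checking of a guess on a side branch (as in \cite{BBM}), the coding of Turing machines by planar maps \cite{Mo}, simulation of a computation by a linear program \cite{DLR}, and repeated squaring of a relation, as in Savitch's theorem \cite{P}. The main new step is to show that a market with positive spreads can form Minkowski sums and linear images of convex sets, using only one auxiliary stock.

Section 1 describes the model and states the results. Section 2 contains the algorithms and completes the case $d\le3$. In Section 3 we realize operations on convex sets in the model with a bank account. Section 4 gives the lower bounds for a fixed horizon. In Section 5 we prove undecidability and deduce that the duration of the shortest arbitrage has no computable bound.

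\bigskip
{\bf 1. Key result.}
\setcounter{section}{1}\setcounter{equation}{0}
We write $\cl A$, $\intern A$, $\ri A$, $\conv A$ for the closure, interior, relative interior and convex hull of a set $A$, and $K^*=\{w:\langle w,y\rangle\ge0,\ y\in K\}$ for the dual of a cone $K$. Cones contain the origin. Standard facts on convex sets can be found in \cite{Roc}, and those on complexity in \cite{P}. Inequalities between vectors are coordinatewise, $e_i$ are the basis vectors, and $\one=(1,\dots,1)$.

Let $d\ge2$. A {\it bid-ask matrix} is a positive $d\times d$ matrix with $\pi^{ii}=1$ and $\pi^{ij}\le\pi^{ik}\pi^{kj}$. Its {\it solvency cone} $K$ is generated by the vectors $e_i$ and $\pi^{ij}e_i-e_j$. The cone $K^*$ is generated by $\{1\}\times C$, where
$$C=\{x\in\R^{d-1}: w=(1,x)\ \mbox{satisfies}\ w_j\le\pi^{ij}w_i\ \mbox{for}\ i\ne j\}.$$
This is a nonempty polytope given by $d(d-1)$ inequalities.

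A {\it Markov market} consists of a finite directed graph with a set of states $E$, an initial state $o$, and a rational bid-ask matrix for each state. We write $s\to r$ if $r$ is a successor of $s$. Every state has a successor and can be reached from $o$. A state whose only successor is itself is {\it absorbing}. The cone and the polytope of the state $s$ are denoted by $K_s$ and $C_s$. Let $(\xi_t)$ be a Markov chain with $\xi_0=o$ whose transition probabilities are positive exactly on the arcs, and let $(\mathcal F_t)$ be its natural filtration. The values of these probabilities play no role.

The portfolios attainable on the horizon $T$ from zero endowment are the sums $\sum_{t=0}^Ty_t$, where $y_t\in-K_{\xi_t}$ is $\mathcal F_t$-measurable. An {\it arbitrage} is an attainable portfolio that is nonnegative and not identically zero. We say that there is a {\it sure profit} if the constant $e_1$ is attainable. The {\it robust no-arbitrage} condition NA$^r$ requires that there be no arbitrage after some reduction of all nonzero spreads. By \cite[Theorem 1.7]{S}, it holds iff there is a martingale $(Z_t)_{t\le T}$ with $Z_t\in\ri K^*_{\xi_t}$.

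In the {\it model with a bank account} all exchanges pass through the first asset, and the other assets are called stocks. Then $C_s$ is a box, namely the product of the bid-ask intervals of the stocks. Every box in the open positive orthant arises in this way \cite[Section 3]{R}. If every ask price is $1+\lambda$ times the corresponding bid price, we speak of a {\it $\lambda$-market}.

We consider two decision problems.
\begin{itemize}
\item[] $\NA_d$: given a Markov market with $d$ assets and a horizon $T$, does NA$^r$ hold on this horizon?
\item[] $\NA_d^\infty$: given a Markov market with $d$ assets, does NA$^r$ hold on every finite horizon?
\end{itemize}
Rational numbers are written in binary and $T$ in unary. Thus ``polynomial'' means polynomial in the size of the market and in $T$ itself. Recall that PosSLP is the problem of deciding whether an integer, computed from $1$ by a given sequence of additions, subtractions and multiplications, is positive \cite{ABKM}. Fix a rational $\lambda>0$.

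\begin{teo}\label{T1}
The problem $\NA_d^\infty$ is decidable for $d\le3$ and undecidable for $d\ge4$. More precisely, for $d\ge4$ one can compute from any two-counter machine a $\lambda$-market with $d$ assets which satisfies NA$^r$ on every horizon if the machine does not halt, and admits a sure profit on some horizon if it halts.
\end{teo}

\begin{teo}\label{T2}
The problem $\NA_d$ belongs to {\rm EXPTIME} for every $d$. Moreover:
\begin{itemize}
\item[\rm(a)] $\NA_2$ is solvable in polynomial time. $\NA_3$ is solvable by polynomially many arithmetic operations and comparisons, and it is equivalent to {\rm PosSLP} under polynomial-time Turing reductions.
\item[\rm(b)] $\NA_4$ is {\rm PSPACE}-complete, and $\NA_d$ is {\rm PSPACE}-hard for $d\ge4$.
\item[\rm(c)] $\NA_d$ is {\rm EXPTIME}-complete for $d\ge11$.
\end{itemize}
The lower bounds in {\rm(b)} and {\rm(c)} hold for $\lambda$-markets that are known either to satisfy NA$^r$ or to admit a sure profit.
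\end{teo}

The {\it superhedging price} of a cash claim $f(\xi_T)$ is the least $c$ for which $(f(\xi_T)-c)e_1$ is attainable.

\begin{teo}\label{T3}
Given a $\lambda$-market with two stocks that satisfies NA$^r$, a horizon $T$ and a rational-valued function $f$ on $E$, it is {\rm PSPACE}-hard to compare the superhedging price of $f(\xi_T)$ with a given rational number.
\end{teo}

These theorems concern exact answers on arbitrary finite graphs. They do not exclude efficient approximate methods, or efficient methods for particular lattices. We do not determine the exact complexity of $\NA_d$ for $5\le d\le10$.

All proofs use the recursion
\begin{equation}\label{rec}
V_s^0=C_s,\qquad X_s^n=\conv\bigcup_{s\to r}V_r^n,\qquad V_s^{n+1}=C_s\cap X_s^n.
\end{equation}
In these terms, Rokhlin's criterion \cite[Theorem 2]{R} says that NA$^r$ holds on the horizon $T$ iff
\begin{equation}\label{crit}
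\ri C_s\cap\ri X_s^{T-t-1}\ne\emptyset\quad\mbox{whenever}\ t<T\ \mbox{and}\ \mathbf P(\xi_t=s)>0.
\end{equation}
Indeed, on a finite probability space the conditional supports in \cite{R} are unions over successors. We have replaced the cones by their sections at $w_1=1$, and used that $\cl(\ri C\cap\ri X)=C\cap X$ when the relative interiors meet.

The recursion commutes with invertible affine maps. We may therefore apply it to a {\it box system}, that is, a graph whose sets $C_s$ are arbitrary rational boxes. A translation turns a box system into a market with a bank account. We call a market or a box system {\it regular} if $X_s^n\cap\intern C_s\ne\emptyset$ for all $s$ and $n$. Put
$$V_s^\infty=\bigcap_nV_s^n,\qquad R_s^n=\{y\in\R^d:\langle y,(1,x)\rangle\ge0\ \mbox{for all}\ x\in V_s^n\}.$$
We begin with two auxiliary statements.

\begin{lem}\label{L1}
{\rm(i)} The sets $V_s^n$ decrease in $n$, and $V_s^\infty=C_s\cap\conv\bigcup_{s\to r}V_r^\infty$.

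{\rm(ii)} In a market, $R_s^0=K_s$ and $R_s^{n+1}=K_s+\bigcap_{s\to r}R_r^n$. If $V_o^T=\emptyset$, there is a sure profit on the horizon $T$.

{\rm(iii)} A regular market satisfies NA$^r$ on every horizon.
\end{lem}
{\it Proof.} (i) Monotonicity follows by induction from $V_s^1\subset V_s^0$. A point of $\bigcap_nX_s^n$ is, for each $n$, a convex combination of points $x_r^n\in V_r^n$, with at most one point for each successor $r$. Passing to a subsequence along which the points and the weights converge, we see that it lies in $\conv\bigcup_{s\to r}V_r^\infty$. The reverse inclusion is clear.

(ii) Let $W_s^n$ be the cone generated by $\{1\}\times V_s^n$; it equals $\{0\}$ if $V_s^n$ is empty. Then $W_s^{n+1}=K_s^*\cap\sum_{s\to r}W_r^n$. These cones are polyhedral, so taking duals gives the formula. The formula shows that any initial position in $R_o^T$ can be traded to zero by the time $T$. If $V_o^T=\emptyset$, this applies to $-e_1$.

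(iii) If all $V_r^n$ have interior points, then so does $X_s^n$. Regularity gives $\intern X_s^n\cap\intern C_s\ne\emptyset$, so $V_s^{n+1}$ has interior points as well. Now (\ref{crit}) follows by induction.

\begin{lem}\label{L2}
A box system whose boxes have interior points can be transformed in polynomial time into a $\lambda$-market with the following properties. If the system is regular, so is the market. If $V_o^T=\emptyset$, the market admits a sure profit on the horizon $2T+1$.
\end{lem}
{\it Proof.} After a homothety and a translation, all boxes $C_s=[b_s,a_s]$ lie in $[1,1+\lambda]^{d-1}$. Replace $s$ by two states $s'\to s''$, with $s''\to r'$ whenever $s\to r$, and start at $o'$. Put
$$C_{s'}=[b_s,(1+\lambda)b_s],\qquad C_{s''}=[a_s/(1+\lambda),a_s].$$
Then $C_{s'}\cap C_{s''}=C_s$, and by induction
$$V_{s'}^{2n+1}=V_s^n,\qquad X_{s''}^{2n+1}=X_s^n,\qquad X_{s'}^{2n+2}=C_{s''}\cap X_s^n.$$
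A point of $X_s^n\cap\intern C_s$ belongs to the last two sets and is interior to both new boxes. The assertions follow from Lemma \ref{L1}(i),(ii).

\medskip
Multiplying all boxes by a fixed nondegenerate interval multiplies all the sets (\ref{rec}) by that interval. Hence it suffices to prove each lower bound for the smallest $d$ concerned, and decidability for $d=3$.

\bigskip
{\bf 2. Algorithms and markets with three assets.}
\setcounter{section}{2}\setcounter{equation}{0}
The plane is special because a line contains at most two extreme points of a convex set.

\begin{lem}\label{L3}
Let $d=3$. Then $V_s^n$ has at most $12|E|(n+1)$ extreme points, and $V_s^\infty$ has at most $12|E|$.
\end{lem}
{\it Proof.} The boundary of $C_s$ in $\R^2$ lies on six lines, so it contains at most 12 extreme points of $V_s^n$. An extreme point of $V_s^{n+1}$ lying in $\intern C_s$ is extreme in $X_s^n$, and hence in some $V_r^n$ with $s\to r$. Thus the total number of distinct extreme points of the sets $V_s^n$, $s\in E$, grows by at most $12|E|$ at each step.

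Let $B$ consist of the points that, for some $s$, are extreme in $V_s^\infty$ and lie on the boundary of $C_s$. Then $|B|\le12|E|$. Suppose that $x\notin B$ is extreme in $V_s^\infty$. By Lemma \ref{L1}(i), the preceding argument can be repeated indefinitely. It gives a path $s=s_0\to s_1\to\cdots$ with $x\in\intern C_{s_k}$ for all $k$. Since $E$ is finite, one disc centred at $x$ lies in all $C_{s_k}$. By induction on $n$ it lies in all $V_{s_k}^n$. So $x\in\intern V_s^\infty$, a contradiction.

\medskip
{\it Proof of Theorem \ref{T1} for $d=3$.} By Lemma \ref{L1}, the sets $R_s=\bigcup_nR_s^n$ form the least family of convex cones satisfying
\begin{equation}\label{least}
R_s\supset K_s+\bigcap_{s\to r}R_r,\qquad s\in E.
\end{equation}
The closure of $R_s$ is dual to the cone generated by $\{1\}\times V_s^\infty$. By Lemma \ref{L3} it is given by at most $12|E|$ inequalities $l_i\ge0$. Hence $R_s$ is the union of the set where all $l_i>0$ and of the planar convex cones $R_s\cap\{l_i=0\}$.

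A {\it cell} of a finite family of linear forms is a set on which each form has a prescribed sign: $+$, $0$ or $-$. A planar convex cone, closed or not, is a union of cells of two forms. Consequently $R_s$ is a union of cells of $36|E|$ forms.

Such unions are described by a known number of real parameters and a finite choice of sign patterns. So we can quantify over them in the first-order theory of the real field. The family $(R_s)$ is the least family of convex cones of this kind that satisfies (\ref{least}). It is therefore defined by a first-order formula that we can write down.

Put $L_s^n=(-K_s)\cap\bigcap_{s\to r}R_r^n$. We claim that $\ri C_s\cap\ri X_s^n\ne\emptyset$ iff $L_s^n$ is a linear subspace. If $X_s^n=\emptyset$, both statements are false. Otherwise, let $Y$ be the cone generated by $\{1\}\times X_s^n$. The relative interiors meet iff $0\in\ri(Y-K_s^*)$, that is, iff $Y-K_s^*$ is a subspace. Its dual is $L_s^n$, and the claim follows.

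Every state is reachable, so by (\ref{crit}) we must decide whether all $L_s^n$ are subspaces. These cones increase to $L_s=(-K_s)\cap\bigcap_{s\to r}R_r$. The theory of the real field is decidable \cite{T}. Hence we can decide whether each $L_s$ is a subspace and, if it is, find its dimension. If some $L_s$ is not a subspace, the answer is negative. Otherwise each $L_s$ is a finitely generated cone, so $L_s^n=L_s$ for large $n$. Run the recursion until every $L_s^n$ is a subspace of dimension $\dim L_s$. From then on these cones do not change, and it remains to inspect the finitely many earlier ones.

\medskip
{\it Proof of the upper bounds in Theorem \ref{T2}.} The set $\ri K^*$ is given by $w_i>0$ and by the relations $w_j=\pi^{ij}w_i$ if $\pi^{ij}\pi^{ji}=1$, and $w_j<\pi^{ij}w_i$ otherwise \cite{S}. Take uniform transition probabilities. The existence of a martingale $Z_t\in\ri K^*_{\xi_t}$ is then the solvability of a rational system of linear equations and strict inequalities of exponential size. Linear programming \cite{Sch} decides this in exponential time.

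For small $d$ we compute (\ref{rec}), representing a polytope by a list of points whose convex hull it is. Four operations are needed.
\begin{itemize}
\item To form the hull of a union, concatenate the lists.
\item To cut by a half-space $\{l\ge0\}$, keep the points with $l\ge0$. For each pair with $l(x)>0>l(y)$, add the zero of $l$ on $[x,y]$.
\item After each of these operations, delete repetitions, and then delete every point lying in the hull of at most $d$ other points. Exactly the vertices remain.
\item To test $\ri C\cap\ri X\ne\emptyset$, form the list of differences $y_i$ of their vertices. Check that it is nonempty and that each $-y_i$ is a nonnegative combination of at most $d-1$ of the $y_j$. This says that $0\in\ri(C-X)$.
\end{itemize}
For fixed $d$, each operation runs over tuples of bounded length and does a bounded amount of arithmetic for each tuple.

If $d=2$, every vertex is an endpoint of some $C_s$, so the time is polynomial. If $d=3$, all lists have polynomial length by Lemma \ref{L3}, so polynomially many arithmetic operations and comparisons suffice. By \cite[Proposition 1.1]{ABKM}, a decision procedure of this kind can be simulated in polynomial time with an oracle for PosSLP.

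Let $d=4$. A polytope in $\R^3$ with $v$ vertices has at most $3v$ edges, so a cut leaves at most $4v$ vertices. One step of (\ref{rec}) involves 12 cuts and thus multiplies the largest number of vertices by at most $4^{12}|E|$. Write points in homogeneous integer coordinates. The point added by a cut is $l(x)y-l(y)x$, so a cut at most doubles the number of digits and adds a term polynomial in the input size $n$. All intermediate tables of lists therefore have length $2^{n^{O(1)}}$.

By Cramer's rule, the four operations need only counters and the addition, multiplication and comparison of boundedly many integers. Each can thus be performed on a whole table in space polylogarithmic in its length, that is, in space $n^{O(1)}$. We compose $O(T)$ such transformations without storing the tables, recomputing each bit when it is requested. The space requirements add up, and so $\NA_4\in{\rm PSPACE}$.

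\medskip
{\it Proof of the lower bound in Theorem \ref{T2}(a).} We reduce PosSLP to $\NA_3$ by a box system in the $(x,z)$-plane. Its only cycles are the loops at absorbing states, and $T=|E|$. Hence (\ref{crit}) involves only the sets $V_s^\infty$.

An absorbing state with a one-point box produces any rational point. Suppose two states produce points strictly on opposite sides of a horizontal or vertical line. Take a new state with these successors, whose box is a long segment of the line. It satisfies (\ref{crit}) and produces the point where the segment joining the two points crosses the line.

Encode a number $a$ by $(a,0)$. By joining $(a,z)$ to a fixed point we obtain $(a/2+b,z')$ for any prescribed rational $b$ and $z'\ne z$. From $(a/2,1)$ and $(a'/2,-1)$ we obtain $((a+a')/4,0)$. For $|a|\le1$, the segment from $(a,0)$ to $(-3,1)$ crosses $x=-2$ at the height $(a+2)/(a+3)\in[1/2,3/4]$. Join this point to $(k,1)$ and cross $z=7/8$, or join it to $(0,2)$ and cross $z=1$. The resulting abscissas are
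$$k-\frac{(k+2)(a+3)}8\qquad\mbox{and}\qquad-2+\frac2{a+4}.$$
Thus a bounded number of states computes sums and any fixed rational affine function on a given bounded interval, and also the reciprocal on $[3,5]$. For $|a|\le1$ we have
$$a^2=16-64\left(\frac8{4+a}+\frac8{4-a}\right)^{-1},$$
and the bracket lies in $[4,5]$. This gives squares, and hence products, on $[-1,1]$.

Represent each integer of the given computation as $a/b$ with $|a|\le1$ and $0<b\le1$. For sums and differences use the pair $((ab'\pm a'b)/2,\,bb'/2)$, and for products use $(aa',bb')$. Let $o$ have the box $[0,2]\times[-1,1]$, and let its successor be the state encoding the last numerator. Delete unreachable states. Condition (\ref{crit}) holds iff that numerator is positive.

\bigskip
{\bf 3. Operations on convex sets in the model with a bank account.}
\setcounter{section}{3}\setcounter{equation}{0}
Put $m=d-2$ and write the points of $\R^{d-1}$ as $(a,z)$ with $a\in\R^m$. The price $z$ of the last stock, called the {\it height}, will fix the weights in convex combinations. Every box below is the intersection of one large cube, centred at the origin, with some half-spaces. We list only these half-spaces and call them the {\it constraints} of the state. The cube is chosen last, so that all points exhibited in the proofs lie in its interior. No coordinate is constrained from both sides, so the boxes have interior points.

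A {\it position} is a pair $(h,\varepsilon)$ with $h$ rational and $\varepsilon=\pm1$. Let $A\subset\R^m$ be nonempty, compact and convex. In the position $(h,\varepsilon)$, a set $V\subset\R^{m+1}$ {\it covers} $A$ if $A\times\{h\}\subset V$. It is {\it dominated} by $A$ if
$$V\subset(A-\R_+^m)\times\{z:\varepsilon(z-h)\le0\}.$$
When no position is mentioned, we mean the {\it standard} position $(0,1)$.

A {\it network} is a part of a box system with one output state and some input states. The inputs have neither boxes nor successors, and the only cycles are the loops at absorbing states. Given compact convex sets at the inputs, possibly empty, we evaluate the network as follows. At an absorbing state $V_s=C_s$. At any other non-input state $V_s=C_s\cap X_s$, where $X_s=\conv\bigcup_{s\to r}V_r$.

A network {\it implements} an operation $\Phi$ on a class of tuples $(A_1,\dots,A_k)$, with specified positions for the inputs and the output, if the following hold for each tuple of the class.
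\begin{itemize}
\item[(I1)] If the inputs cover $A_1,\dots,A_k$, then the output covers $\Phi(A_1,\dots,A_k)$, and $X_s\cap\intern C_s\ne\emptyset$ at every non-input state.
\item[(I2)] If the inputs are dominated by $A_1,\dots,A_k$, then the output is dominated by $\Phi(A_1,\dots,A_k)$.
\end{itemize}
Both properties are preserved when networks are composed, and one output may feed several networks. An absorbing state with the constraints $a\le b$ and $\varepsilon(z-h)\le0$ implements the constant $\{b\}$ in the position $(h,\varepsilon)$. All parameters below are rational.

\begin{lem}\label{L4}
Let $0<\theta<1$ and $l>0$. Consider pairs $A,B$ such that $a\le b$ for all $a\in A$, $b\in B$, in the positions $(h+\varepsilon(1-\theta)l,\varepsilon)$ and $(h-\varepsilon\theta l,\varepsilon)$ respectively. A state with these two inputs and the constraint $\varepsilon(z-h)\ge0$ implements $\theta A+(1-\theta)B$ in the position $(h,-\varepsilon)$.
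\end{lem}
{\it Proof.} In (I1), the combinations with weights $\theta$, $1-\theta$ have height $h$, and the points of $A$ at their given height satisfy the constraint strictly.

For (I2), take a point $(y,z)$ in the hull of the two dominating regions, with weight $\mu$ on the first. Then
$$\varepsilon(z-h)\le\mu(1-\theta)l-(1-\mu)\theta l=(\mu-\theta)l,$$
so the constraint forces $\mu\ge\theta$. For some $a\in A$, $b\in B$ we get $y\le\mu a+(1-\mu)b\le\theta a+(1-\theta)b$. The condition on the height is the constraint itself.

\medskip
We call such a state an {\it averaging state}. Fix $\rho>0$.

\begin{lem}\label{L5}
Let $b,b'\in\R^m$, $0<\theta<1$, and let two positions be given. A network with at most ten non-input states takes $A+b$ in the first position to $\theta A+b'$ in the second, for all $A\subset[-\rho,\rho]^m$. Its output is an averaging state.
\end{lem}
{\it Proof.} We have $\theta A+b'=\theta(A+b)+(1-\theta)p$ with $p=b+(b'-b)/(1-\theta)$. If $b'\ge b+\rho\one$, then $p$ lies above every point of $A+b$, and Lemma \ref{L4} applies to $A+b$ and the constant $\{p\}$. This {\it upward step} changes the position $(h,\varepsilon)$ to $(h-\varepsilon l,-\varepsilon)$, with any $l>0$. If $b'\le b-\rho\one$, we similarly have a {\it downward step}, leading to $(h+\varepsilon l,-\varepsilon)$.

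In general, make two upward steps and then two downward steps, with factors whose product is $\theta$. If the offset after the second step is large enough, any $b'$ can be reached. The sign returns to $\varepsilon$. The height changes by $\varepsilon(-l_1+l_2+l_3-l_4)$, which is arbitrary. To change the sign, begin with one more upward step.

\begin{lem}\label{L6}
Let $0<\theta<1/2$. The following operations on subsets of $[-\rho,\rho]^m$ are implemented in the standard position:
\begin{itemize}
\item[\rm(i)] $\conv(A\cup A')$;
\item[\rm(ii)] $\theta(A+A')$;
\item[\rm(iii)] $\theta MA$, where $Ma=a+a_iv$, and either $v\ge0$ or $v=-\tau e_i$ with $0<\tau\le1$;
\item[\rm(iv)] $A\cap\{a:a_i\ge0,\ i\in I\}$, for sets $A$ containing a point with $a_i>0$ for all $i\in I$.
\end{itemize}
The networks have a bounded number of states. They and a sufficient size of the cube are computed in polynomial time from the parameters. In {\rm(i)--(iii)} the constraints of non-absorbing states involve only $z$ and, in {\rm(iii)}, $a_i$.
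\end{lem}
{\it Proof.} For (i) use one state without constraints. For (iv) use one state with the constraints $a_i\ge0$, $i\in I$. For (ii), use Lemma \ref{L5} to produce $2\theta A-\rho\one$ in the position $(-1,-1)$ and $2\theta A'+\rho\one$ in the position $(1,-1)$. Then average with equal weights.

For (iii), put
$$G(a)=a+(a_i+2\rho)v,\qquad p=-5\rho\one,\qquad q=G(p).$$
Let $H=\{a_i\ge-2\rho\}$ if $v\ge0$, and $H=\{a_i\le-2\rho\}$ otherwise. The affine map $G$ preserves the order, fixes the boundary of $H$, and satisfies $a\le G(a)$ on $H$. In particular, $q\le G(a)$ for $a\in A$.

Take the constants $\{p\}$ and $\{q\}$ in the position $(2,1)$, and two further states. The state $s_1$ has the constraint $a\in H$, and its successors are the input and $\{p\}$. The state $s_2$ has the constraint $z\ge1$, and its successors are $s_1$ and $\{q\}$. We claim that $s_2$ implements $\frac12(G(A)+q)$ in the position $(1,-1)$.

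Suppose the input covers $A$. For $a\in A$ put $\mu=(a_i+2\rho)/(a_i+5\rho)\in[1/4,1/2]$. The point $(1-\mu)a+\mu p$ lies on the boundary of $H$, so it is fixed by $G$. Hence $V_{s_1}$ contains
$$(1-\mu)(a,0)+\mu(p,2)=(1-\mu)(G(a),0)+\mu(q,2).$$
The segment from this point to $(q,2)$ contains $(\frac12(G(a)+q),1)$. One of the points $(a,0)$, $(p,2)$ is interior to $C_{s_1}$, and $(q,2)$ is interior to $C_{s_2}$. This proves (I1).

Suppose the input is dominated by $A$, and put
$$Y=\conv\bigl((G(A)\times\{0\})\cup\{(q,2)\}\bigr)-\R_+^{m+1}.$$
If $(y,z)\in V_{s_1}$, then $(G(y),z)\in Y$, because $G$ is affine and preserves the order. Since $y\le G(y)$, also $(y,z)\in Y$. Thus $X_{s_2}\subset Y$. The calculation in Lemma \ref{L4}, applied to $\{q\}$ and $G(A)$, gives (I2).

The set $\frac12(G(A)+q)$ is a translate of $\frac12MA$ by a known vector. Lemma \ref{L5}, with a larger $\rho$ if necessary, takes it to $\theta MA$ in the standard position. All numbers used are obtained from the parameters by a bounded number of arithmetic operations. This completes the proof.

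\medskip
Applying (iii) once to each coordinate, we implement every nonnegative diagonal matrix, since the factors $\theta$ can be compensated. The output is then an averaging state with the constraint $z\le0$. Consequently we can implement $A+A'$, add one coordinate to another, and set a coordinate to zero. In particular, we can move a coordinate to a place occupied by zeros. Constants and (i) give all rational polytopes.

\begin{lem}\label{L7}
Let a network without inputs implement $A$. Add an initial state $o$ with the constraints $a_i\ge c_i$, $i\in I$, whose successor is the output. Put $T=|E|$. If some point of $A$ satisfies these constraints strictly, the system is regular. If no point of $A$ satisfies them, then $V_o^T=\emptyset$.
\end{lem}
{\it Proof.} Every path is absorbed by the time $T$. So the evaluated sets are $V_s^T=V_s^\infty$, and $X_s^n\supset X_s$ for all $n$. Apply (I1) and (I2).

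\bigskip
{\bf 4. Lower bounds for a given horizon.}
\setcounter{section}{4}\setcounter{equation}{0}
For four assets we have $m=2$. We store information in the points at which a planar set touches a parabola. Put
$$P(t)=(t,-t^2),\qquad U=\{a:a_2\le-a_1^2\},\qquad M_k={\rm diag}(k,k^2),\quad k>0.$$
Then $M_kP(t)=P(kt)$ and $M_kU=U$. For a nonempty compact convex set $A\subset U$ and $y>0$ define the {\it defect}
$$\ell_A(y)=\min_{a\in A}\,(1-2ya_1-y^2a_2).$$
The bracket equals $(1-ya_1)^2-y^2(a_2+a_1^2)$. So $\ell_A(y)\ge0$, with equality iff $P(1/y)\in A$. For $0\le\theta\le1$ we have
\begin{equation}\label{rules}
\begin{gathered}
\ell_{\{P(t)\}}(y)=(1-ty)^2,\qquad \ell_{M_kA}(y)=\ell_A(ky),\\
\ell_{\conv(A\cup B)}=\min(\ell_A,\ell_B),\qquad
\ell_{\theta A+(1-\theta)B}=\theta\ell_A+(1-\theta)\ell_B.
\end{gathered}
\end{equation}

{\it Proof of the lower bound in Theorem \ref{T2}(b).} It is PSPACE-complete to decide the truth of a quantified Boolean formula whose matrix is a conjunction of nonempty clauses. Let the variables, in the order of quantification, be $b_1,\dots,b_n$. By repeating clauses, make their number $k$ a power of two. Let $p_1,\dots,p_n$ be the first primes and $p$ their product. Put $y(b)=\prod_ip_i^{b_i}$ for $b\in\{0,1\}^n$.

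With each literal associate the set
$$\conv\{P(1/y(b)):b\ \mbox{satisfies the literal}\}.$$
It is obtained from $\{P(1)\}$ in $n$ steps. The $i$-th step replaces $A$ by $\conv(A\cup M_{1/p_i}A)$, except that for the variable of the literal only the appropriate one of the two sets is kept. With each clause associate the hull of the sets of its literals. Its defect at $y(b)$ is zero if $b$ satisfies the clause. Otherwise the defect is at least $p^{-2}$, because the numbers $y(b)$ are distinct integers not exceeding $p$.

Let $A_n$ be the Minkowski average of the $k$ clause sets. For $i=n,\dots,1$ put
$$A_{i-1}=\begin{cases}\conv(A_i\cup M_{p_i}A_i)&\mbox{if $b_i$ is existential},\\ \frac12(A_i+M_{p_i}A_i)&\mbox{if $b_i$ is universal}.\end{cases}$$
By (\ref{rules}) and backward induction, the defect of $A_i$ at $p_1^{b_1}\cdots p_i^{b_i}$ is zero if the formula with these values of $b_1,\dots,b_i$ is true. It is at least $2^{i-n}k^{-1}p^{-2}$ otherwise. With $\delta=2^{-n}k^{-1}p^{-2}$ we obtain
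\begin{equation}\label{gap}
\begin{aligned}
&P(1)\in A_0&&\mbox{if the formula is true},\\
&2a_1+a_2\le1-\delta\ \mbox{on}\ A_0&&\mbox{if it is false}.
\end{aligned}
\end{equation}
All the sets above lie in $[-p^2,p^2]^2$. By Lemma \ref{L6}, a network implementing $A_0$ is constructed in polynomial time. Apply Lemma \ref{L7} with the constraints $a\ge P(1)-\frac\delta4\one$, and then Lemmas \ref{L2} and \ref{L1}. The resulting $\lambda$-market satisfies NA$^r$ if the formula is true and admits a sure profit if it is false.

\medskip
{\it Proof of Theorem \ref{T3}.} Put $A=\conv(A_0\cup\{P(2)\})$. Then (\ref{gap}) holds for $A$ as well. We repeat the construction, using Lemma \ref{L6}(iii) only with $i=1$. This provides the matrices $\theta\,{\rm diag}(\kappa,1)$ for all $\kappa>0$ and $0<\theta<1/2$. Hence every required operation is available up to a known positive factor. If the arguments of a binary operation carry the factors $\sigma'$ and $\sigma''$, first reduce both to $\min(\sigma',\sigma'')/4$. We obtain a network implementing $\sigma A$, where $\sigma>0$ is a known rational of polynomial length.

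Add an initial state with the constraint $a_1\ge\sigma$, and put $T=|E|$. The system is regular, since $P(2)\in A$. Let $c$ be the maximum of $a_2$ on $V_o^T$. By (\ref{gap}), $c\ge-\sigma$ if the formula is true, and $c\le-\sigma(1+\delta)$ if it is false.

Call a pair $(\mathbf Q,S)$ {\it admissible} if $\mathbf Q$ is a probability on the paths of length $T$, and $S$ is a $\mathbf Q$-martingale with $S_t\in C_{\xi_t}$ $\mathbf Q$-a.s. By induction in (\ref{rec}), $V_o^T$ is the set of initial values of such martingales.

Now delete the coordinate $a_2$, and let $f(s)$ be its maximum on $C_s$. The remaining system has two stocks and is regular, because its sets (\ref{rec}) contain the projections of the old ones. Outside the absorbing states, $a_2$ was restricted only by the cube. So an admissible pair of the new system extends to one of the old system by the coordinate $\mathbf E_{\mathbf Q}(f(\xi_T)|\mathcal F_t)$, and no extension has a larger initial value. Therefore
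$$c=\max\mathbf E_{\mathbf Q}f(\xi_T),$$
where the maximum is over the admissible pairs of the new system.

By the hedging theorem for arbitrage-free markets on a finite probability space (\cite{KS}; see also \cite[Theorem 2.1]{LR}), the superhedging price is the supremum of $\mathbf E_{\mathbf Q}f(\xi_T)$ over admissible pairs with $\mathbf Q\sim\mathbf P$. This supremum is also $c$, since any admissible pair can be mixed with a small multiple of one having full support.

Finally, apply Lemma \ref{L2} and put $f(s')=f(s'')=f(s)$. The affine change of prices does not affect the formula for $c$. The splitting does not affect the attainable portfolios, because $K_{s'}+K_{s''}=K_s$ and no information arrives between $s'$ and $s''$. So $c$ is the superhedging price in a $\lambda$-market on the horizon $2T+1$. Comparing it with $-\sigma(1+\delta/2)$ decides the formula.

\medskip
With more assets, a short horizon can encode an optimization problem with exponentially many stages.

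\begin{lem}\label{L8}
Let $\Delta\subset\R^2$ be a square, $0<\gamma<1$ and $N=2^n$. Let $f$ on $\Delta^2$ and $g,g'$ on $\Delta$ be maxima of finitely many affine functions, all data being rational. Put
\begin{equation}\label{chain}
v=\min_{w_0,\dots,w_N\in\Delta}\Bigl\{g(w_0)+\sum_{t<N}\gamma^tf(w_t,w_{t+1})+\gamma^Ng'(w_N)\Bigr\}.
\end{equation}
For $m=9$ one can construct, in time polynomial in $n$ and the length of the data, a network without inputs that implements a segment of the first coordinate axis with right endpoint $-v$.
\end{lem}
{\it Proof.} For $A,A'\subset\R^3\times\R^3$ define the associative product
$$A\circ A'=\{(a,c):(a,b)\in A,\ (b',c)\in A',\ b+b'\ge0\ \mbox{for some}\ b,b'\}.$$
Identify $\R^6$ with $\R^6\times\{0\}\subset\R^9$. The product is implemented by a bounded number of states, provided that $b+b'$ can be made strictly positive in all three coordinates. Indeed, move the points $(b',c,0)$ of $A'$ to $(0,b',c)$ and add $A$. Apply Lemma \ref{L6}(iv) to the middle block, set that block to zero, and move $c$ back.

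Let $L>0$ bound the Lipschitz constants of $f$ and $g'$ in the maximum norm. Choose $\beta>0$ such that $|f|\le(1-\gamma)\beta$ and $|g|,|g'|\le\beta$. The value functions
$$v_0=g',\qquad v_{k+1}(w)=\min_{w'\in\Delta}\{f(w,w')+\gamma v_k(w')\}$$
are $L$-Lipschitz and bounded in absolute value by $\beta$. For $u=(w,\zeta)\in\R^3$ put
$$Ju=(\zeta-2Lw^1,\ \zeta-2Lw^2,\ \zeta+2Lw^1+2Lw^2).$$
The map $J$ is invertible, and $Ju\ge0$ implies $\zeta\ge L|w|_\infty$. With $u,u'$ ranging over $\Delta\times[-2\beta,2\beta]$, define the polytopes
\begin{align*}
\Gamma&=\{(-Ju,Ju'):\zeta\ge f(w,w')+\gamma\zeta'\},\\
\Gamma_{\rm end}&=\{(-Ju,0):\zeta\ge g'(w)\},\\
\Gamma_{\rm start}&=\{((\eta,0,0),Ju):-3\beta\le\eta\le-g(w)-\zeta\}.
\end{align*}
The dimension is fixed, so their vertices can be listed in polynomial time.

We claim that $\Gamma^k\circ\Gamma_{\rm end}$ contains only points $(-Ju,0)$ with $\zeta\ge v_k(w)$, and contains all those with $\zeta=v_k(w)$. The first part follows by induction: if $J(u'-\tilde u)\ge0$ and $\tilde\zeta\ge v_k(\tilde w)$, then
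$$\zeta'\ge v_k(\tilde w)+L|w'-\tilde w|_\infty\ge v_k(w').$$
For the second part, take $\tilde u=u'$ along an optimal sequence. Hence $\Gamma_{\rm start}\circ(\Gamma^N\circ\Gamma_{\rm end})$ is a segment of the first axis with right endpoint $-v$. It is obtained by $n$ squarings and two further products, and all the sets involved are bounded uniformly in $n$.

It remains to check strict positivity. Fix $w\in\Delta$ and put $u_j=(w,j\beta)$, $j=1,2$. Then $(-Ju_j,Ju_j)\in\Gamma^k$ for all $k\ge1$, and $(-Ju_1,0)\in\Gamma^k\circ\Gamma_{\rm end}$ for all $k\ge0$. Also $((-3\beta,0,0),Ju_2)\in\Gamma_{\rm start}$. So in each product we can take $b+b'=J(u_2-u_1)=\beta\one$.

\medskip
{\it Proof of Theorem \ref{T2}(c).} Fix a one-tape Turing machine that decides an EXPTIME-complete language within $N=2^n$ steps, where $n$ is polynomial in the input length. Accepting and rejecting configurations are left unchanged by a step. We construct two problems (\ref{chain}) such that the sign of the sum of their values gives the answer of the machine.

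Take a large multiple $B$ of 4. Assign distinct digits from $\{0,4,\dots,B-4\}$ to the tape symbols and control states. The blank gets $0$, and the accepting state gets a smaller digit $l_{\rm acc}$ than the rejecting state. Write a configuration as $\dots l_3l_2l_1r_1r_2\dots$, where $l_1$ is the control state and $r_1$ is the scanned symbol. Encode it by
$$x=\Bigl(\sum_il_iB^{-i},\ \sum_ir_iB^{-i}\Bigr)\in\Delta_1=[0,1]^2.$$
Let $x_0,\dots,x_N$ be the codes of the computation. The function $\psi(x)=x^1-(l_{\rm acc}+2)/B$ is negative on accepting configurations and positive on rejecting ones.

Call $j=(l_1,l_2,r_1,r_2)$ the type of a configuration. A step replaces the first two digits of each coordinate by words depending only on $j$. So on codes of type $j$ it acts as an affine map $F_j$ with a diagonal linear part $D_j$. Let $\bar x_j$ be the point having these four digits and zeros elsewhere. If $x$ has type $j$ and $i\ne j$, then in the Euclidean norm
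$$|x-\bar x_j|\le\sqrt2B^{-2},\qquad|x-\bar x_i|\ge(4-\sqrt2)B^{-2}.$$
Put $\varphi_j(y)=\kappa(2\langle\bar x_j,y\rangle-|\bar x_j|^2)$. Then $\varphi_j(x)-\varphi_i(x)\ge4\kappa B^{-4}$. Choose $\kappa$ so that $4\kappa B^{-4}\ge|F_jy-F_iy|_1$ for all $i,j$ and $y\in\Delta_1$. Define
$$c(y,y')=\max_i\{\varphi_i(y)+|y'-F_iy|_1\}.$$
At $(x_t,x_{t+1})$ the maximum is attained at the type $j$ of $x_t$, and it equals $\varphi_j(x_t)$.

Choose a rational $\Lambda>1$ with $\Lambda\ge|\nabla\varphi_j|_\infty+\|D_j\|$ for all $j$. Put $\gamma=1/\Lambda$ and $\Delta_2=[-\Lambda,\Lambda]^2$. Given $\alpha_N\in\Delta_2$, define
\begin{equation}\label{adj}
\alpha_t=\nabla\varphi_j+\gamma D_j\alpha_{t+1},\qquad\mbox{where $j$ is the type of $x_t$}.
\end{equation}
All $\alpha_t$ lie in $\Delta_2$. Since $|\gamma\alpha_{t+1}|_\infty\le1$, we have
\begin{equation}\label{sub}
\begin{aligned}
c(y,y')&\ge\varphi_j(y)+\gamma\langle\alpha_{t+1},F_jy-y'\rangle\\
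&=c(x_t,x_{t+1})+\langle\alpha_t,y-x_t\rangle-\gamma\langle\alpha_{t+1},y'-x_{t+1}\rangle.
\end{aligned}
\end{equation}
Put $\Sigma=\sum_{t<N}\gamma^tc(x_t,x_{t+1})$.

In the first problem take $\Delta=\Delta_1$, $f=c$, $g(y)=\Lambda|y-x_0|_1$ and $g'=\psi$. With $\alpha_N=\nabla\psi$, summation of (\ref{sub}) gives
$$\sum_{t<N}\gamma^tc(w_t,w_{t+1})\ge\Sigma+\langle\alpha_0,w_0-x_0\rangle-\gamma^N(\psi(w_N)-\psi(x_N)).$$
So the value is at least $\Sigma+\gamma^N\psi(x_N)$, and $w_t=x_t$ attains this bound.

The second problem cancels the unknown number $\Sigma$. Take $\Delta=\Delta_2$, $g(w)=-\langle w,x_0\rangle$, $g'(w)=|w|_1$ and
$$f(w,w')=\max_{y,y'\in\Delta_1}\{\langle w,y\rangle-\gamma\langle w',y'\rangle-c(y,y')\}.$$
This is a rational convex piecewise linear function depending only on the machine. Substitute $(y,y')=(x_t,x_{t+1})$ in the $t$-th term. The objective is then at least
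$$-\Sigma+\gamma^N(|w_N|_1-\langle w_N,x_N\rangle)\ge-\Sigma.$$
By (\ref{sub}), equality holds for the sequence (\ref{adj}) with $\alpha_N=0$. So the value is $-\Sigma$.

Apply Lemma \ref{L8} to both problems and add the two segments. The right endpoint of the sum is $-\gamma^N\psi(x_N)$. It is positive if the machine accepts and negative if it rejects. Now apply Lemma \ref{L7} with the constraint $a_1\ge0$, and then Lemmas \ref{L2} and \ref{L1}. The market has $m+2=11$ assets. The proof is complete.

\bigskip
{\bf 5. On the duration of arbitrage strategies.}
\setcounter{section}{5}\setcounter{equation}{0}
We return to $m=2$ and allow the networks to feed one another in cycles.

\medskip
{\it Proof of Theorem \ref{T1} for $d=4$.} An instruction of a two-counter machine either increments a counter, or tests a counter and decrements it if it is nonzero, or halts. It is undecidable whether such a machine halts when started with zero counters \cite{M}.

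Encode the counters $(i,j)$ by $y=2^i3^j$. Let $Y$ be the set of these numbers, and let $Y_2$ and $Y_3$ be the sets of powers of 2 and of 3. We describe the instructions by {\it transitions} $(G,k,r)$, which mean: if $y\in G$, multiply $y$ by $k$ and go to the instruction $r$. An increment has the single transition $(Y,2,r)$ or $(Y,3,r)$. A test of the first counter has the transitions $(2Y,1/2,r)$ and $(Y_3,1,r')$. A test of the second has $(3Y,1/3,r)$ and $(Y_2,1,r')$. For each $y\in Y$, exactly one transition of a non-halting instruction applies.

{\it Step 1: equations for convex sets.} Put $D(G)=\cl\conv\{P(1/y):y\in G\}$. This set contains $0$ and lies in $U\cap[-1,1]^2$. Its defect at $y$ is $\inf_{y'\in G}(1-y/y')^2$, which vanishes iff $y\in G$. For $j=2,3$ we have $D(jY)=M_{1/j}D(Y)$ and
\begin{equation}\label{D}
\begin{aligned}
D(Y_j)&=\conv\bigl(\{P(1)\}\cup M_{1/j}D(Y_j)\bigr),\\
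D(Y)&=\conv\bigl(\{P(1)\}\cup M_{1/2}D(Y)\cup M_{1/3}D(Y)\bigr).
\end{aligned}
\end{equation}
For the instructions $q$ consider the equations
\begin{equation}\label{A}
A_q=\begin{cases}\{0\}&\mbox{if $q$ halts},\\[2pt]
\conv\bigcup_{(G,k,r)}\left(\frac{17}{18}D(G)+\frac1{18}M_kA_r\right)&\mbox{otherwise},\end{cases}
\end{equation}
where the union is over the transitions of $q$. Since $k^2\le9$, the right-hand sides preserve the class of compact convex sets $A$ with $0\in A\subset U\cap[-2,2]^2$. They contract the Hausdorff distance by the factor $1/2$. So (\ref{A}) has a solution in this class. Its defects $\ell_q$ lie in $[0,1]$ and equal 1 for halting instructions. For the other instructions, (\ref{rules}) gives
\begin{equation}\label{bell}
\ell_q(y)=\min_{(G,k,r)}\Bigl\{\frac{17}{18}\ell_{D(G)}(y)+\frac1{18}\ell_r(ky)\Bigr\}.
\end{equation}

Let $(q_n,y_n)$ be the run of the machine, with $y_0=1$. If it is infinite, then $\ell_{q_n}(y_n)\le\ell_{q_{n+1}}(y_{n+1})/18$ for all $n$. Hence $\ell_{q_0}(1)=0$, that is, $P(1)\in A_{q_0}$.

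If the run halts, then $\ell_{q_n}(y_n)>0$ by backward induction. Indeed, in (\ref{bell}) the second term is positive for the transition that applies, and the first term is positive for any other transition. Hence $2a_1+a_2<1$ on $A_{q_0}$, and no point of $A_{q_0}$ satisfies $a\ge P(1)$.

{\it Step 2: the box system.} Add to (\ref{D}) and (\ref{A}) the equation $A_*=\frac12A_*$, with the solution $\{0\}$. It will provide a margin on each finite horizon that vanishes in the limit. Write all these equations as $A_\nu=\Phi_\nu(A)$. Here $\nu$ runs over the three sets in (\ref{D}), the symbol $*$ and the instructions, and $A=(A_\nu)$ is the solution just described.

For each $\nu$ take a network implementing $\Phi_\nu$ on subsets of $[-7,7]^2$. By appending the identity matrix, we may assume that its output $s_\nu$ is an averaging state with the constraint $z\le0$. Give $s_\nu$ the additional constraint $a\le3\cdot\one$. This does not affect (I2). Nor does it affect (I1) when the value of $\Phi_\nu$ lies in $[-2,2]^2$. In that case the hull at $s_\nu$ contains a point $(a,0)$ with $a\le2\cdot\one$ and a point with $z<0$. The points strictly between them and close to the first are interior to the new box.

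Take one more network, implementing $A_{q_0}+A_*$. Let its output be the successor of an initial state $o$ with the constraint $a\ge P(1)$. Identify the inputs of all the networks with the corresponding states $s_\nu$. States that cannot be reached from $o$ are deleted at the end.

{\it Step 3: the machine does not halt.} Put $A_\nu^n=A_\nu$ for $\nu\ne*$, and $A_*^n=2^{-n}[-1,1]^2$. Then $\Phi_\nu(A^n)=A_\nu^{n+1}$. We show that $V_{s_\nu}^n$ covers $A_\nu^n$ for all $\nu$ and $n$. This is clear for $n=0$.

Assume it for $n$, and evaluate each network with the sets $V_{s_\nu}^n$ at its inputs. Since the sets (\ref{rec}) decrease, induction along the network shows that the hull computed at a state $s$ lies in $X_s^n$, and that the set computed there lies in $V_s^{n+1}$. Now (I1) gives the assertion for $n+1$. It also gives $X_s^n\cap\intern C_s\ne\emptyset$ for every $s\ne o$.

Finally, $X_o^n$ covers $A_{q_0}+A_*^n$. So it contains the point $(P(1)+2^{-n}\one,0)$, which is interior to $C_o$. The system is regular.

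{\it Step 4: the machine halts.} By its constraints, each $V_{s_\nu}^\infty$ is dominated by $A_\nu+5\cdot\one$. Consider first the equations (\ref{D}) and the equation for $A_*$, which involve no other unknowns. Suppose that for these indices $V_{s_\nu}^\infty$ is dominated by $A_\nu+\delta\one$, where $0<\delta\le5$. The matrices in these equations are diagonal, with entries in $[0,1/2]$. By Lemma \ref{L1}(i) and (I2), the same domination holds with $\delta/2$. Letting $\delta\to0$, we find that $V_{s_\nu}^\infty$ is dominated by $A_\nu$.

The same argument now applies to (\ref{A}), because the entries of $M_k/18$ lie in $[0,1/2]$. So the limiting set at the successor of $o$ is dominated by $A_{q_0}+\{0\}$. By Step 1, $V_o^\infty=\emptyset$. By compactness, $V_o^T=\emptyset$ for some $T$.

Lemmas \ref{L2} and \ref{L1} turn the system into the required $\lambda$-market. The proof is complete.

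\medskip
Only finitely many kinds of networks occur in this construction, whatever the machine. So all prices belong to a finite set depending only on $\lambda$. Also, each state has at most two successors. The problem is thus undecidable even when only the graph and the assignment of these fixed quotes vary. This shows how far the three-date example of \cite[Section 4]{R} can be pushed.

\begin{cor}
There is no computable function $F$ such that every $\lambda$-market with three stocks that admits an arbitrage on some horizon admits one on a horizon $T\le F(|E|)$.
\end{cor}
{\it Proof.} Otherwise, apply the algorithm for $\NA_4$ to the market of Theorem \ref{T1} for all $T\le F(|E|)$. The machine halts iff NA$^r$ fails for one of these horizons. This would decide the halting problem.

\end{document}
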